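# A short proof of the deleted product criterion in the r-metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metastable Mabillard–Wagner theorem says that, for $rd\ge(r+1)m+3$, a finite $m$-complex has an almost $r$-embedding in $\mathbb R^d$ if its $r$-fold deleted product maps equivariantly to $S^{d(r-1)-1}$. We prove it using only polynomial approximation, a dimension count and the Tietze extension theorem. The map to $\mathbb R^d$ is built one coordinate at a time by an explicit formula. A separate supplement shows that for $r\ge3$ the weaker hypothesis $rd\ge(r+1)m+2$ suffices.

## 1. Introduction

Let $K$ be a finite simplicial complex and let $r\ge2$. A continuous map $f\colon K\to\mathbb R^d$ is an *almost $r$-embedding* if $f(\sigma_1)\cap\dots\cap f(\sigma_r)=\emptyset$ whenever $\sigma_1,\dots,\sigma_r$ are pairwise disjoint simplices of $K$. The *deleted product* $K^r_\Delta\subset K^r$ is the union of the products $\sigma_1\times\dots\times\sigma_r$ of such simplices. Put
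$$W=\{w\in\mathbb R^r: w_1+\dots+w_r=0\}.$$
The symmetric group $\mathfrak S_r$ acts on $K^r_\Delta$ and on $W$ by permuting entries. Hence it acts on the unit sphere $S^{d(r-1)-1}$ of $W^d$.

**Theorem 1.** *Let $r\ge2$, let $K$ be a finite $m$-dimensional simplicial complex, and suppose that $rd\ge(r+1)m+3$. Then $K$ has an almost $r$-embedding in $\mathbb R^d$ if and only if there is an $\mathfrak S_r$-equivariant map $K^r_\Delta\to S^{d(r-1)-1}$.*

### Previous work

For $r=2$ this is the almost-embedding part of the Haefliger–Weber theorem [H, W]. Mabillard and Wagner treated the case $(r-1)d=rm$, $d-m\ge3$ in [MW1]. The general statement is their main theorem in [MW2]. Their argument uses engulfing, block bundles, ambient surgery, PL unknotting and the Freudenthal suspension theorem.

Skopenkov [Sk] questioned the completeness of that argument and gave a shorter proof, the simplest one previously known to me. It uses Smale–Hirsch immersion theory, surgery of intersections, the Pontryagin–Thom construction and engulfing. Both proofs establish local disjunction and realization theorems by induction on $r$, with Weber's results as the base. Both then run a second induction over the cells of $K^r_\Delta$. See [BFS] for a recent application of the theorem.

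Just outside this range, Avvakumov, Mabillard, Skopenkov and Wagner [AMSW] proved the criterion for $r\ge3$, $m=2r-2$, $d=2r$. Strengthening [FKT], they also showed that it fails for $r=2$, $m=2$, $d=4$.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It treats all $r\ge2$ at once and does not assume Weber's theorem. It uses no Whitney trick, surgery, engulfing, immersion theory or homotopy groups.

The plan of replacing one coordinate at a time comes from the *removal of singularities* method of Gromov and Eliashberg [GE], [G, §2.1]. Their method gives a proof of Haefliger's smooth embedding theorem, written up by Szűcs [Sz].

A direct transfer of that method requires distinct $r$-tuples in a certain zero set to have no point in common. General position guarantees this only when $rd\ge(r+1)(m+1)$, which for $r\ge3$ is a smaller range than that of Theorem 1. The additional idea is Lemma 4: the tuples may overlap along a set of dimension at most $r-3$. This gives exactly the $r$-metastable range.

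The method also yields a stronger result, proved in Section 4. That section is not needed for Theorem 1.

**Theorem 2.** *For $r\ge3$, Theorem 1 holds under the weaker hypothesis $rd\ge(r+1)m+2$.*

The added cases are $(m,d)=(rc-2,\,(r+1)c-2)$, where $c=d-m$. The case $c=1$ follows from general position, and $c=2$ is the theorem of [AMSW]. To my knowledge the cases $c\ge3$ are new.

## 2. Notation and general position

Realize $K$ as a geometric complex in some $\mathbb R^n$, and write $X=K^r_\Delta\subset(\mathbb R^n)^r$. We may assume that $X\ne\emptyset$. The set $X$ is compact, and $\mathfrak S_r$ acts on it freely by isometries.

For $x=(x_1,\dots,x_r)\in X$, let $[x]=\{x_1,\dots,x_r\}$, an $r$-element subset of $K$. Thus $[x]=[y]$ exactly when $x$ and $y$ lie in the same orbit. For $Z\subset X$, define the set of *overlapping pairs*
$$O(Z)=\{(x,y)\in Z\times Z:\ [x]\ne[y],\ \ [x]\cap[y]\ne\emptyset\}.$$

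A *test function* is a continuous equivariant map $X\to W$. A continuous function $u\colon K\to\mathbb R$ gives the test function $\hat u$ with entries
$$\hat u(x)_i=u(x_i)-\frac1r\sum_{j=1}^r u(x_j).$$
We call test functions of this form *holonomic*. Note that $\hat u(x)=0$ if and only if $u$ is constant on $[x]$.

A *system* is a list $(F_1,\dots,F_d)$ of test functions with no common zero. By compactness, any list of test functions sufficiently close to a system in the uniform norm is a system. The definitions give two facts:

* The $d$ components of an equivariant map $X\to S^{d(r-1)-1}\subset W^d$ form a system, and every system can be normalized to such a map.
* A map $(u_1,\dots,u_d)\colon K\to\mathbb R^d$ is an almost $r$-embedding if and only if $(\hat u_1,\dots,\hat u_d)$ is a system.

This proves the "only if" parts of both theorems. For the "if" parts, we must turn a system into one whose members are all holonomic.

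### Polynomials

For an integer $N\ge2\cdot r!$, let $U$ be the vector space of polynomials $\mathbb R^n\to\mathbb R$ of degree at most $N$. Let $V$ be the vector space of equivariant polynomial maps $(\mathbb R^n)^r\to W$ of degree at most $N$.

**(P1)** Elements of $U$ take arbitrary prescribed values on any set of at most $2r$ points.

**(P2)** If $x,y\in X$ and $[x]\ne[y]$, then the map $V\to W\times W$, $G\mapsto(G(x),G(y))$, is onto.

**(P3)** Any continuous function on $K$ can be uniformly approximated, to any given accuracy, by an element of $U$ once $N$ is large enough. The same holds for test functions and $V$.

Here (P1) is Lagrange interpolation. For (P2), extend the prescribed values equivariantly to the two disjoint free orbits, interpolate at these $2\cdot r!$ points, and apply the averaging operator
$$G\mapsto\frac1{r!}\sum_{\pi\in\mathfrak S_r}\pi^{-1}\circ G\circ\pi .$$
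Property (P3) is the Weierstrass theorem, followed in the second case by the same averaging.

### Dimension

We use the following basic facts about semialgebraic sets [vdD, Ch. 2 and Ch. 4, §1]. They are preserved by Boolean operations, products, projections and closure. Their dimension agrees with the usual one for polyhedra and affine spaces, with $\dim\emptyset=-\infty$. Dimension is monotone, is additive on products, takes the maximum on finite unions, and is not increased by projection or closure. Finally, if $E\subset A\times B$ is semialgebraic, then so is the set $A_k$ of points of $A$ over which the fibre of $E$ has dimension $k$, and
$$\dim E=\max_{k\ge0}\,(\dim A_k+k).\tag{1}$$

A property holds for *generic* points of a finite-dimensional vector space if it holds outside a nowhere dense subset.

**Lemma 3 (general position).** *Let $Y$ be a semialgebraic set, $P$ a finite-dimensional real vector space, and $E\subset Y\times P$ a semialgebraic set. Suppose that, for each $y\in Y$, the set $\{p:(y,p)\in E\}$ is an affine subspace of codimension at least $c$. Then, for generic $p\in P$,*
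$$\dim\{y:(y,p)\in E\}\le\dim Y-c.$$
*In particular, this set is empty if $\dim Y<c$.*

*Proof.* Formula (1) for the projection to $Y$ gives $\dim E\le\dim Y+\dim P-c$. By (1) for the projection to $P$, the points $p$ whose fibre has dimension greater than $\dim Y-c$ form a semialgebraic set of dimension less than $\dim P$. Its closure has the same dimension, so it is nowhere dense. ∎

## 3. Proof of Theorem 1

Let $(F_1,\dots,F_d)$ be a system, and let $Z$ be the common zero set of $F_1,\dots,F_{d-1}$. We may replace $F_d$ by any $\hat f$ that has no zero on $Z$. If $O(Z)$ were empty, we could put $f(x_i)=F_d(x)_i$ for $x\in Z$ and extend $f$ to $K$. The next lemma deals with overlaps.

**Lemma 4 (replacement).** *Let $Z\subset X$ be a closed invariant semialgebraic set with $\dim O(Z)\le r-3$. Let $F$ be a polynomial test function with no zero on $Z$. Then there is a continuous $f\colon K\to\mathbb R$ such that*
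$$\hat f(x)+tF(x)\ne0\qquad\text{for all }x\in Z\text{ and }t\ge0.$$
*In particular, $\hat f$ has no zero on $Z$.*

*Proof.* Let $D\subset Z$ be the closure of the projection of $O(Z)$ to the first factor. It is compact, invariant and semialgebraic, and $\dim D\le r-3$. By symmetry, both members of every pair in $O(Z)$ lie in $D$.

*Step 1: a function that works on $D$.* For fixed $(x,t)\in D\times[0,\infty)$, the equation $\hat g(x)+tF(x)=0$ in the unknown $g\in U$ defines an affine subspace of codimension $r-1$, by (P1). Since $\dim(D\times[0,\infty))\le r-2$, Lemma 3 gives $g\in U$ such that the set
$$B=\{(x,t)\in Z\times[0,\infty):\ \hat g(x)+tF(x)=0\}$$
contains no point with $x\in D$.

*Step 2: a weight that vanishes on $D$.* The set $B$ is compact, because it is closed and $t=|\hat g(x)|/|F(x)|$ is bounded on it. Put
$$\lambda(x)=C\operatorname{dist}(x,D),$$
with the convention $\operatorname{dist}(x,\emptyset)=1$. The distance is positive on $B$, so we can choose $C>0$ so large that
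$$t<\lambda(x)\qquad\text{for all }(x,t)\in B.\tag{2}$$
The function $\lambda\colon Z\to[0,\infty)$ is continuous and invariant, and it vanishes on $D$.

*Step 3: the formula.* On the compact set $A=\bigcup_{x\in Z}[x]\subset K$, define
$$\boxed{\,f(x_i)=g(x_i)+\lambda(x)\,F(x)_i\,}\qquad(x\in Z,\ 1\le i\le r).\tag{3}$$
To see that this is well defined, suppose that $x_i=y_j$ with $x,y\in Z$.

* If $[x]=[y]$, then $y$ is a permutation of $x$. Hence $\lambda(x)=\lambda(y)$, and $F(x)_i=F(y)_j$ by equivariance.
* If $[x]\ne[y]$, then $(x,y)\in O(Z)$. Hence $\lambda(x)=\lambda(y)=0$.

In both cases the two prescribed values agree.

The map $Z\times\{1,\dots,r\}\to A$, $(x,i)\mapsto x_i$, is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $f$ is continuous on $A$. Extend it to $K$ by the Tietze theorem.

The entries of $F(x)$ sum to zero, so (3) gives $\hat f=\hat g+\lambda F$ on $Z$. If $\hat f(x)+tF(x)=0$ for some $x\in Z$ and $t\ge0$, then $(x,\lambda(x)+t)\in B$. This contradicts (2). ∎

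*Proof of Theorem 1.* Suppose that $(F_1,\dots,F_d)$ is a system whose first $h$ members are holonomic, where $0\le h\le d-1$. We construct a system with $h+1$ holonomic members. The members can be reordered, so $d$ such steps prove the theorem.

Let $P=U^h\times V^{d-1-h}$. A point $p=(u_1,\dots,u_h,G_{h+1},\dots,G_{d-1})\in P$ gives $d-1$ test functions
$$\hat u_1,\dots,\hat u_h,\ G_{h+1},\dots,G_{d-1}.\tag{4}$$
Let $Z_p\subset X$ be their common zero set. It is closed, invariant and semialgebraic. By (P3), for large $N$ there are $F\in V$, approximating $F_d$, and a nonempty open set $\Omega\subset P$ such that $F$ has no zero on $Z_p$ for any $p\in\Omega$.

We now bound $\dim O(Z_p)$. The set $O(X)$ is the union of the semialgebraic sets
$$Y_s=\{(x,y)\in X\times X:\ |[x]\cup[y]|=s\},\qquad r+1\le s\le2r-1.$$
Each $Y_s$ lies in finitely many linearly embedded copies of $K^s$, one for each pattern of coincidences among the entries. So $\dim Y_s\le sm$.

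Fix $(x,y)\in Y_s$. The requirement $x,y\in Z_p$ is linear in $p$, and it constrains each component of $p$ separately:

* Since $[x]$ and $[y]$ meet, $\hat u_j(x)=\hat u_j(y)=0$ says that $u_j$ is constant on the $s$ points of $[x]\cup[y]$. By (P1), this has codimension $s-1$ in $U$.
* By (P2), $G_j(x)=G_j(y)=0$ has codimension $2r-2$ in $V$.

By Lemma 3, we can therefore choose $p\in\Omega$ such that, for all these $s$,
$$\dim\big(O(Z_p)\cap Y_s\big)\le sm-h(s-1)-(d-1-h)(2r-2).\tag{5}$$
Since $2r-2\ge s-1$, the right side is at most $sm-(s-1)(d-1)$. The hypothesis implies $m\le d-1$, so this last expression is largest at $s=r+1$. Hence
$$\dim O(Z_p)\le(r+1)m-r(d-1).\tag{6}$$
The hypothesis $rd\ge(r+1)m+3$ says precisely that the right side of (6) is at most $r-3$.

Lemma 4 now gives $f$ such that $\hat f$ has no zero on $Z_p$. The list (4), together with $\hat f$, is a system with $h+1$ holonomic members. ∎

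**Remarks.**

(a) The proof works verbatim when $X$ is any invariant subcomplex of $K^r_\Delta$. It then gives a map $K\to\mathbb R^d$ that is nonconstant on $[x]$ for every $x\in X$. This is the form used in [BFS, Theorem 1.6(a)].

(b) By Lemma 4, the straight-line homotopy from $F$ to $\hat f$ has no zero on $Z_p$. All other changes can be made arbitrarily small. So the almost $r$-embedding can be chosen to induce the given equivariant map up to equivariant homotopy.

## 4. Supplement: proof of Theorem 2

Assume that $r\ge3$, that $rd\ge(r+1)m+2$, and that a system exists. Again $m\le d-1$.

If $m=d-1$, the hypothesis gives $d\le r-1$, so $\dim X\le rd-r<(r-1)d$. Apply Lemma 3 with $Y=X$, $P=U^d$ and $c=(r-1)d$. It shows that a generic polynomial map is an almost $r$-embedding. So we may assume that $m\le d-2$.

### Step 1: all coordinates but one

For $h\le d-2$, the right side of (5) is at most
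$$sm-(s-1)(d-2)-(2r-2)\ \le\ (r+1)m-rd+2\ \le\ 0\ \le\ r-3.$$
The first inequality uses $m\le d-2$ and $s\ge r+1$. Thus the first $d-1$ steps of Section 3 go through unchanged. They produce a map $\varphi\colon K\to\mathbb R^{d-1}$ and a test function $F$ with no zero on
$$Z=\{x\in X:\ \varphi(x_1)=\dots=\varphi(x_r)\}.$$
This property persists under small perturbations of $\varphi$. It remains to find $f$ such that $\hat f$ has no zero on $Z$.

### Step 2: making φ simplicial

Let $\varepsilon>0$ be the least distance between two entries of a point of $X$. Take a subdivision of $K$ of mesh less than $\varepsilon/3$, and let $U'$ be the space of functions that are affine on each of its simplices.

For $x,y\in X$, elements of $U'$ take arbitrary prescribed values on $[x]\cup[y]$. To see this, consider the carriers of these points, that is, the smallest simplices of the subdivision containing them. No simplex meets the carriers of two different entries of $x$, and the same holds for $y$. So $[x]\cup[y]$ splits into singletons and pairs such that carriers from different groups are disjoint. The two points of a pair have linearly independent vectors of barycentric coordinates. This proves the assertion.

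The derivation of (6), with $h=d-1$, therefore applies with $U'$ in place of $U$. Take the subdivision fine enough, and replace $\varphi$ by a nearby generic element of $(U')^{d-1}$. Then $F$ still has no zero on $Z$, and
$$\dim O(Z)\le(r+1)m-r(d-1)\le r-2.\tag{7}$$
Since $m\le d-1$, a generic $\varphi$ is also injective on each simplex of the subdivision. Choose a further subdivision $K'$ and a triangulation $L$ of $\varphi(K)$ for which $\varphi\colon K'\to L$ is simplicial [RS, Ch. 2].

### Step 3: the problem over one simplex

Fix a $k$-simplex $\tau$ of $L$. Let $\sigma_1,\dots,\sigma_\ell$ be the simplices of $K'$ mapped onto $\tau$, and let $a_i\colon\tau\to\sigma_i$ be the inverse of $\varphi|_{\sigma_i}$.

Let $\mathcal I$ be the family of $r$-sets $I\subset\{1,\dots,\ell\}$ for which the $\sigma_i$, $i\in I$, lie in pairwise disjoint simplices of $K$. List each $I$ in increasing order and put $a_I=(a_i)_{i\in I}\colon\tau\to Z$. As $\tau$ and $I$ vary, the simplices $a_I(\tau)$ and their images under $\mathfrak S_r$ triangulate $Z$. Each orbit of simplices is free and contains exactly one $a_I(\tau)$.

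Define
$$M=\{v\in\mathbb R^\ell:\ v\text{ is nonconstant on every }I\in\mathcal I\},\qquad Q=(W\setminus\{0\})^{\mathcal I}.$$
Let $q\colon M\to Q$ be the map whose $I$-component is $v|_I$ minus its mean.

**Claim.** *The map $q$ is $k$-connected: it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.*

If the members of $\mathcal I$ are pairwise disjoint, then $M$ is the product of $Q$ with a vector space and $q$ is the projection. So $q$ is a homotopy equivalence.

Otherwise two distinct sets $I,J\in\mathcal I$ meet. Then $(a_I,a_J)$ embeds the interior of $\tau$ affinely in $O(Z)$, so $k\le r-2$ by (7). The space $M$ is the complement of finitely many linear subspaces of codimension $r-1$, so it is $(r-3)$-connected by general position. The space $Q$ is homotopy equivalent to a product of $(r-2)$-spheres. As $r\ge3$, it is $(r-3)$-connected and $\pi_{r-2}(Q)=\mathbb Z^{\mathcal I}$. It remains to show that $q$ is surjective on $\pi_{r-2}$.

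Given $I\in\mathcal I$, choose $v\in\mathbb R^\ell$ that is zero on $I$ and whose other entries are distinct and nonzero. Then $v$ is nonconstant on every other member of $\mathcal I$. Take a small $(r-2)$-sphere centred at $v$ and normal to the subspace of vectors constant on $I$. This sphere lies in $M$. The map $q$ sends it to a generator in the factor indexed by $I$, and it is null-homotopic in every other factor. These classes generate $\pi_{r-2}(Q)$, which proves the claim.

### Step 4: the last coordinate

We use the homotopy extension and lifting property of a $k$-connected map $q\colon M\to Q$ [M, Ch. 10, §3]. Suppose we are given maps $G\colon\tau\to Q$ and $v\colon\partial\tau\to M$, where $\tau$ is a $k$-simplex, and a homotopy from $qv$ to $G|_{\partial\tau}$. Then $v$ extends to a map $\tau\to M$ in such a way that the homotopy extends to one from $qv$ to $G$.

We construct $f\colon K\to\mathbb R$ together with an equivariant homotopy from $\hat f|_Z$ to $F|_Z$ in $W\setminus\{0\}$. We do this over one simplex $\tau$ of $L$ at a time, in order of increasing dimension.

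The data already constructed over $\partial\tau$ give a map
$$v=(fa_1,\dots,fa_\ell)\colon\partial\tau\to M$$
and a homotopy from $qv$ to the restriction of $G=(Fa_I)_{I\in\mathcal I}$. By the claim, both extend over $\tau$. Define $f$ on $\sigma_i$ by $fa_i=v_i$. This is consistent because the $\sigma_i$ have disjoint interiors. The $I$-component of the extended homotopy defines the required homotopy on $a_I(\tau)$, and equivariance defines it on the rest of that orbit.

When all simplices of $L$ have been treated, $\hat f$ has no zero on $Z$. Therefore $(\varphi,f)\colon K\to\mathbb R^d$ is an almost $r$-embedding. ∎
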